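\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\ad}{ad}

\title[Imaginary parabolic induction]{A short proof that imaginary parabolic induction preserves irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardoso and Futorny proved that irreducible Whittaker and mixed tensor modules of nonzero level over an infinite-dimensional Levi factor induce irreducible modules over an affine Kac--Moody algebra. We give a short proof, uniform in all affine types, from the Poincar\'e--Birkhoff--Witt theorem and one Heisenberg commutator. It needs no induction on height. In a separate section we use a Clifford algebra to extend the theorem to all irreducible inducing modules of nonzero level.
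\end{abstract}

\maketitle

\section{Introduction}

Consider a parabolic subalgebra of an affine Kac--Moody algebra that contains the natural Borel subalgebra and has infinite-dimensional Levi factor. Does induction from it preserve irreducibility at nonzero level?

\subsection*{Known results}
For weight modules, positive answers were given by Futorny and Kashuba for pseudo-parabolic subalgebras \cite{FK09}, by Bekkert, Benkart, Futorny and Kashuba for a class of Heisenberg modules \cite{BBFK}, and by Futorny and Kashuba for admissible tensor modules \cite{FK18}. Guerrini, Kashuba, Morales, de Oliveira and Santos \cite{GKMOS} extended this to all weight tensor modules. The statement for all inducing modules is mentioned as conjectural in \cite{FKS}.

For Whittaker modules, Christodoulopoulou \cite{Chr} treated untwisted algebras when the Levi factor is the sum of the Heisenberg and Cartan subalgebras. Futorny and Tantubay \cite{FT} recently completed her proof and enlarged her class of modules. Cardoso and Futorny \cite[Theorems 1.1 and 1.2]{CF} treated all affine types, general Levi factors, and both Whittaker and mixed tensor modules.

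The proofs in \cite{FK18,GKMOS,CF,FT} use induction on the height of a weight vector. In \cite{CF}, height one is handled by a separate computation for each of the two theorems, one of which also needs a torsion-freeness lemma. The inductive step is referred to the proof of \cite[Lemma 5.3]{BBFK}. In \cite{FT}, the inductive step is carried out with an ordering of the roots and explicit commutation formulas.

\subsection*{What is new}
Section~\ref{sec:A} gives a self-contained proof of both main theorems of \cite{CF}, stated together as Theorem~\ref{A}. The top PBW component of a singular vector of \emph{any} height gives a linear relation in the inducing module (Lemma~\ref{lem:top}). Differentiating a minimal polynomial shows that this relation is trivial (Lemma~\ref{lem:eig}). These two steps replace the induction on height, both base cases and the torsion-freeness lemma. They use no root combinatorics, and twisted types need no separate treatment.

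Section~\ref{sec:B} is not needed for Theorem~\ref{A}. It shows that the relation is trivial in \emph{every} module of nonzero level. This gives Theorem~\ref{B}, the statement conjectured in \cite{FKS}, which to our knowledge is new.

The use of elements of very large loop degree comes from the papers above, and the use of a Heisenberg commutator appears in \cite{CF}. Formal derivatives of PBW monomials appear in \cite{FT}. Our check that the inducing module in Theorem~\ref{A}(3) is irreducible follows the idea of \cite{Chr,CF}. The Grassmann variables in Section~\ref{sec:B} were suggested by Rosset's proof of the Amitsur--Levitzki theorem \cite{R}.

\section{Notation and statements}

We use the loop realization of affine Kac--Moody algebras \cite[Theorems 7.4 and 8.3]{K}. Let $\g$ be a finite-dimensional complex simple Lie algebra with Killing form $(\cdot|\cdot)$, and let $\sigma$ be a diagram automorphism of order $r\in\{1,2,3\}$. For a $\sigma$-stable subspace $\mathfrak a\subset\g$ put
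\[
L\mathfrak a=\bigoplus_{\nu\in\Z}\{x\in\mathfrak a:\sigma x=e^{2\pi i\nu/r}x\}\otimes t^\nu .
\]
The loop algebra $L=L\g$ has the pointwise bracket $[\cdot,\cdot]_L$ and the nondegenerate invariant form $(xt^\mu|yt^\nu)=\delta_{\mu,-\nu}(x|y)$. Every affine algebra has the form $\hg=L\oplus\C c\oplus\C d$, where $c$ is central and
\begin{equation}\label{bracket}
[d,x]=\dot x:=t\,\frac{dx}{dt},\qquad [x,y]=[x,y]_L+(\dot x|y)\,c\qquad(x,y\in L).
\end{equation}
A module has \emph{level} $a$ if $c$ acts by the scalar $a$. \emph{Throughout, $m$ denotes a multiple of $r$}, so that multiplication by $t^m$ preserves $L$.

Fix a proper $\sigma$-stable subset of the simple roots of $\g$. Let $h$ be the Cartan element on which these simple roots take the value $0$ and the others take the value $1$. Then $\sigma h=h$. For $j\in\Z$ let $L^j$ be the $j$-eigenspace of $\ad h$ in $L$. The form pairs $L^j$ nondegenerately with $L^{-j}$, and invariance gives
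\begin{equation}\label{inv}
(h\,|\,[x,y]_L)=j\,(x|y)\qquad(x\in L^j,\ y\in L^{-j}).
\end{equation}
Put
\[
\fl=L^0\oplus\C c\oplus\C d,\qquad \fn_\pm=\bigoplus_{j>0}L^{\pm j},\qquad \fp=\fl\oplus\fn_+ .
\]
These $\fp$ are the parabolic subalgebras $\mathcal P_J$ of \cite{FK18}. Their Levi factors contain the whole Heisenberg subalgebra.

The centralizer of $h$ in $\g$ is the orthogonal direct sum of its derived algebra $\fk$ and its centre $\fz$, and $h\in\fz$. Let $Z_\nu$ be the degree $\nu$ part of $L\fz$, and put
\begin{gather*}
Z_\pm=\bigoplus_{\nu>0}Z_{\pm\nu},\qquad \widetilde Z=Z_-\oplus\C c\oplus\C d\oplus Z_+,\\
\widehat\fk=L\fk\oplus\C c,\qquad \fm=\widehat\fk\oplus Z_0\oplus\C d,\qquad \fq=\fm\oplus Z_+\oplus\fn_+ .
\end{gather*}
Then $\fl=Z_-\oplus\fm\oplus Z_+$. The spaces $Z_\pm$ are abelian and commute with $\widehat\fk\oplus Z_0$. For $\nu\neq0$ the bracket $Z_\nu\times Z_{-\nu}\to\C c$ is nondegenerate. The parabolic subalgebra $\fq$ is the other kind used in \cite{CF}: its Levi factor $\fm$ is generated by real root spaces and the Cartan subalgebra.

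For an $\fl$-module $V$ and an $\fm$-module $W$ put
\[
M_\fp(V)=U(\hg)\otimes_{U(\fp)}V=U(\fn_-)\otimes V,\qquad M_\fq(W)=U(\hg)\otimes_{U(\fq)}W,
\]
where $\fn_+V=0$ and $(Z_+\oplus\fn_+)W=0$. We identify $V$ with $1\otimes V$.

A \emph{Whittaker $\widetilde Z$-module of type $\eta\in Z_+^*$} is a module $S$ generated by a vector $s\ne0$ with $zs=\eta(z)s$ for all $z\in Z_+$. Suppose that $S$ and an $\fm$-module $E$ both have level $a$. The \emph{mixed tensor module} $E\otimes S$ is the $\fl$-module of level $a$ in which $L\fk\oplus Z_0$ acts on $E$, $Z_\pm$ act on $S$, and $d$ acts as $d\otimes1+1\otimes d$.

\begin{thm}\label{A}
Let all modules have level $a\neq0$.
\begin{enumerate}
\item If $W$ is an irreducible $\fm$-module, for example an irreducible Whittaker module, then $M_\fq(W)$ is irreducible.
\item For a mixed tensor module $E\otimes S$, the module $M_\fp(E\otimes S)$ is irreducible if and only if $E\otimes S$ is.
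\item If $E$ is irreducible over $\widehat\fk$ and $\eta(Z_\nu)\ne0$ for infinitely many $\nu>0$, then $M_\fp(E\otimes S)$ is irreducible.
\end{enumerate}
\end{thm}

In \cite{CF}, the spaces $\widehat\fk$, $\widetilde Z$, $Z_0$ are denoted $\widehat{\fl}_0$, $\widetilde G(\widehat\fl)^\perp$, $\mathfrak h_\fl^\perp$, and $Z_0$ acts by an arbitrary character $\lambda$. Their Theorem 1.2 is (2) and (3). Their Theorem 1.1 is contained in (1) when the Levi factor has real roots. Its remaining case, where the Levi factor is the sum of the Heisenberg and Cartan subalgebras, is (2) and (3) with $\fk=0$ and $\dim E=1$.

\begin{thm}\label{B}
Let $V$ be any $\fl$-module of nonzero level. Every submodule of $M_\fp(V)$ equals $M_\fp(V')$ for a unique submodule $V'\subset V$. In particular, $M_\fp(V)$ is irreducible if and only if $V$ is.
\end{thm}

\section{Proof of Theorem \ref{A}}\label{sec:A}

Call an $\fl$-module $V$ \emph{good} if it has the following property. Let $j>0$, let $y_1,\dots,y_n\in L^{-j}$ be linearly independent, and let $w_1,\dots,w_n\in V$. Suppose that for each $x\in L^j$,
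\begin{equation}\label{rel}
\sum_{i=1}^n\bigl(t^m[x,y_i]_L\bigr)\,w_i=0\qquad\text{for all but finitely many }m.
\end{equation}
Then $w_1=\dots=w_n=0$.

\begin{lemma}\label{lem:top}
If $V$ is good, then every nonzero submodule of $M_\fp(V)$ has nonzero intersection with $V$. Hence $M_\fp(V)$ is irreducible if and only if $V$ is.
\end{lemma}

\begin{proof}
The eigenvalues of $\ad h$ on $U(\fn_-)$ grade $M_\fp(V)$ by nonpositive integers, and $\fn_+$ raises this grading. So every nonzero submodule contains a vector $v\neq0$ with $\fn_+v=0$. We show that $v\in V$.

Choose an ordered basis of $\fn_-$ consisting of common eigenvectors of $\ad h$ and $\ad d$. Expand $v$ as a sum of terms $b_1\cdots b_\ell\otimes w$ with distinct PBW monomials $b_1\cdots b_\ell$. Suppose that the greatest length $\ell$ that occurs is $D\geq1$. Regard the sum of the terms of length $D$ as a $V$-valued polynomial $f$ in the basis elements. Choose $j>0$ such that some variable occurring in $f$ lies in $L^{-j}$, and let $y_1,\dots,y_n$ be all such variables.

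Fix $x\in L^j$ and move $t^mx$ to the right in the equation $(t^mx)v=0$. For large $|m|$ no central terms arise, so
\[
(t^mx)\,b_1\cdots b_\ell\otimes w=\sum_{I\subset\{1,\dots,\ell\}}\Bigl(\prod_{i\notin I}b_i\Bigr)(t^mx_I)\otimes w .
\]
Here $x_I=[\cdots[x,b_{i_1}]_L,\dots,b_{i_k}]_L$ for $I=\{i_1<\dots<i_k\}$, and $x_\emptyset=x$. The product keeps its order, so it is a PBW monomial. Each $x_I$ lies in $\fn_+$, $\fn_-$ or $L^0$. Now grade $U(\fn_-)\otimes V$ by the $t$-degree \emph{of the first factor}.
\begin{itemize}
\item If $x_I\in\fn_+$, the term is zero.
\item If $x_I\in\fn_-$, the term lies in degrees within a bounded distance of $m$.
\item If $x_I\in L^0$, the term equals $\prod_{i\notin I}b_i\otimes(t^mx_I)w$, whose degree is independent of $m$.
\end{itemize}
So for large $|m|$, the terms of the third kind in $(t^mx)v$ add up to zero by themselves.

These terms have $I\ne\emptyset$, so their monomials have length at most $D-1$. Length $D-1$ occurs exactly when $\ell=D$ and $I=\{i\}$ with $b_i\in L^{-j}$. The part of length $D-1$ therefore reads
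\[
\sum_{i=1}^n\bigl(t^m[x,y_i]_L\bigr)\frac{\partial f}{\partial y_i}=0,
\]
where $L^0$ acts only on the coefficients in $V$. Pick a monomial occurring in $\partial f/\partial y_1$, and let $w_i$ be its coefficient in $\partial f/\partial y_i$. Then \eqref{rel} holds for each $x\in L^j$, and $w_1\neq0$. This contradicts goodness, so $v\in V$.

The last assertion follows because $V$ generates $M_\fp(V)$, and a proper nonzero submodule of $V$ induces a proper nonzero submodule of $M_\fp(V)$.
\end{proof}

\begin{lemma}\label{lem:eig}
Let $V$ be an $\fl$-module of level $a\neq0$ that is generated by common eigenvectors of the elements $t^mh$, $m>0$. Then $V$ is good.
\end{lemma}

\begin{proof}
Assume \eqref{rel}, and choose $x_1,\dots,x_n\in L^j$ with $(x_k|y_i)=\delta_{ki}$. Fix a large $m>0$, and put $T=t^mh$ and $A_{ki}=t^{-m}[x_k,y_i]_L$. By \eqref{rel}, \eqref{bracket} and \eqref{inv},
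\[
\sum_iA_{ki}w_i=0,\qquad [T,A_{ki}]=mj\,\delta_{ki}\,c .
\]
Since $[T,\fl]\subset\C c+\C T$, for every $A\in\fl$ and every polynomial $\varphi$ we have
\[
\varphi(T)A=A\varphi(T)+[T,A]\,\varphi'(T).
\]
In particular, if $\varphi(T)$ kills $w$, then $\varphi(T)^2$ kills $Aw$. As $V$ is generated by eigenvectors of $T$, each of its vectors is killed by a nonzero polynomial in $T$.

Take $\varphi\neq0$ of least degree such that $\varphi(T)w_i=0$ for all $i$. For every $k$,
\[
0=\varphi(T)\sum_iA_{ki}w_i=mja\,\varphi'(T)w_k .
\]
By minimality $\varphi'=0$. So $\varphi$ is a nonzero constant, and all $w_i$ vanish.
\end{proof}

To apply the lemmas we recall the usual Fock space calculation. View $U(Z_-)$ as the polynomial ring in a homogeneous basis of $Z_-$. If $Z_+$ acts by a character $\eta$ on a vector $w$ in a module of level $a\ne0$, then
\begin{equation}\label{fock}
(z-\eta(z))\,gw=(\partial_zg)\,w\qquad(z\in Z_+,\ g\in U(Z_-)),
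\end{equation}
where $\partial_z$ is the derivation sending $y\in Z_-$ to the scalar $a(\dot z|y)$. By nondegeneracy, every partial derivative has the form $\partial_z$. A nonzero vector-valued polynomial can be turned into a nonzero constant by partial derivatives.

\begin{proof}[Proof of Theorem \ref{A}]
Note that $t^mh\in Z_+$ for $m>0$.

(1) Induction in stages gives $M_\fq(W)=M_\fp(V)$, where
\[
V=U(\fl)\otimes_{U(\fm\oplus Z_+)}W=U(Z_-)\otimes W .
\]
By \eqref{fock} with $\eta=0$, every nonzero submodule of $V$ contains a nonzero vector of $W$. So $V$ is irreducible. It is generated by $W$ and $Z_+W=0$, so Lemmas \ref{lem:eig} and \ref{lem:top} apply.

(2) For a submodule $N\subset E\otimes S$, the set $\{u\in S:E\otimes u\subset N\}$ is a $\widetilde Z$-submodule of $S$. Hence $E\otimes s$ generates $E\otimes S$. Since $Z_+$ acts on $E\otimes s$ by $\eta$, Lemmas \ref{lem:eig} and \ref{lem:top} apply.

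(3) By (2), it suffices to show that $E\otimes S$ is irreducible. We may assume that $S$ is the universal Whittaker module $U(Z_-)\otimes\C[d]s$, since any other is a nonzero quotient of it. Write the elements of $E\otimes S$ as polynomials $v(d)$ with coefficients in $E\otimes U(Z_-)$.

In a nonzero submodule $N$, take $v\neq0$ of least degree in $d$. Choose $z\in Z_\nu$ with $\eta(z)=1$ and with $\nu$ so large that $z$ commutes with the elements of $Z_-$ occurring in $v$. Since $zd=(d-\nu)z$,
\[
(z-1)v=v(d-\nu)-v(d).
\]
By minimality this is zero, so $v$ does not involve $d$. By \eqref{fock}, $N$ contains a nonzero vector $e\otimes s$. Applying $U(\widehat\fk)$ gives $E\otimes s\subset N$, and so $N=E\otimes S$.
\end{proof}

This completes the proof of the theorems of Cardoso and Futorny.

\section{Arbitrary inducing modules}\label{sec:B}

\begin{lemma}\label{lem:all}
Every $\fl$-module $V$ of level $a\neq0$ is good.
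\end{lemma}

\begin{proof}
Let $*$ be the antilinear anti-involution of $\g$ that exchanges the Chevalley generators $e_i$ and $f_i$; it is minus the compact conjugation. It commutes with $\sigma$, so it extends to $L$ by $(xt^\nu)^*=x^*t^{-\nu}$. We have $h^*=h$, $(L^{-j})^*=L^j$, and $(y^*|y)>0$ for $y\neq0$.

Assume \eqref{rel}. Put $p_{ki}=[y_k^*,y_i]_L$, so that $p_{ki}^*=p_{ik}$. Let $P\subset L^0$ be the span of $h$ and the $p_{ki}$. Let $C$ be its Clifford algebra, with generators $\gamma(p)$, linear in $p\in P$, and relations
\[
\gamma(p)\gamma(q)+\gamma(q)\gamma(p)=2(p|q).
\]

\smallskip
\emph{Step 1: the $n\times n$ matrix $\Gamma=(\gamma(p_{ki}))$ is invertible over $C$.}
The space $P$ is the complexification of the Euclidean space $\{p\in P:p^*=p\}$. Choose an orthonormal basis $(u_\alpha)$ of the latter. Give $C$ the Hermitian inner product in which the ordered products of distinct $\gamma(u_\alpha)$ are orthonormal. Left multiplication by $\gamma(u_\alpha)$ is a unitary involution, hence self-adjoint. So $\gamma(p)$ has adjoint $\gamma(p^*)$, and both $\Gamma$ and $\gamma(h)$ are self-adjoint on $C^n$. By \eqref{inv},
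\[
\Gamma\gamma(h)+\gamma(h)\Gamma=2j\,\bigl((y_k^*|y_i)\bigr)_{k,i}.
\]
The right side is positive definite because the $y_i$ are linearly independent. The Hermitian form of the left side vanishes on $\ker\Gamma$. Thus $\Gamma$ is invertible on the finite-dimensional space $C^n$. Its inverse is a polynomial in $\Gamma$, hence a matrix over $C$.

\smallskip
\emph{Step 2: $V$ embeds, as a vector space, in a $C$-module in which $\sum_i\gamma(p_{ki})w_i=0$ for all $k$.}
Let $J=K\Z\setminus\{0\}$, where $K$ is a positive multiple of $r$ so large that
\begin{equation}\label{large}
\sum_i(t^mp_{ki})w_i=0\quad\text{and}\quad(t^mp|q)=0\qquad(m\in J,\ 1\le k\le n,\ p,q\in P).
\end{equation}
Take anticommuting variables $\theta_m$, $m\in J$. Let $\Omega^\ell$ be the space of formal, possibly infinite, sums
\[
\sum_{m_1<\dots<m_\ell}\theta_{m_1}\cdots\theta_{m_\ell}\otimes v_{m_1,\dots,m_\ell}
\]
with coefficients in $V$. Let $\Omega=\bigoplus_{\ell\geq0}\Omega^\ell$ be the \emph{direct} sum, so $\Omega^0=V$. Define operators on $\Omega$ by
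\[
\widetilde\gamma(p)=\sum_{m\in J}\theta_m\otimes t^mp\quad(p\in P),\qquad
\omega=a\sum_{m\in J,\ m>0}m\,\theta_m\theta_{-m}\otimes1 .
\]
They are well defined because a monomial in the $\theta_m$ has only finitely many factorizations. The operator $\omega$ commutes with each $\widetilde\gamma(p)$.

For $m,l\in J$ and $p,q\in P$, formulas \eqref{bracket} and \eqref{large} give
\[
[t^mp,t^lq]=\Bigl(t^{m+l}[p,q]_L+(t^{m+l}\dot p|q)\,c\Bigr)+m\,\delta_{m,-l}\,(p|q)\,c .
\]
The expression in large parentheses is symmetric in $m$ and $l$, while $\theta_m\theta_l$ is antisymmetric. Therefore
\[
\widetilde\gamma(p)\widetilde\gamma(q)+\widetilde\gamma(q)\widetilde\gamma(p)
=\sum_{m,l\in J}\theta_m\theta_l\otimes[t^mp,t^lq]=2(p|q)\,\omega .
\]
So $\gamma(p)\mapsto\widetilde\gamma(p)$ makes $\overline\Omega=\Omega/(1-\omega)\Omega$ a $C$-module. The relations $\sum_i\gamma(p_{ki})w_i=0$ hold in it by \eqref{large}.

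It remains to see that $V\to\overline\Omega$ is injective. Suppose that $w\in V$ equals $(1-\omega)\sum_\ell\xi_\ell$, where the sum is finite and $\xi_\ell\in\Omega^\ell$. Comparing degrees gives $\xi_{2\ell}=\omega^\ell w$, so $\omega^\ell w=0$ for large $\ell$. For distinct positive $m_1,\dots,m_\ell\in J$, the coefficient of $\theta_{m_1}\theta_{-m_1}\cdots\theta_{m_\ell}\theta_{-m_\ell}$ in $\omega^\ell w$ is $\ell!\,a^\ell m_1\cdots m_\ell\,w$. Since $a\ne0$, we get $w=0$.

\smallskip
Applying $\Gamma^{-1}$ to the relations of Step 2 gives $w_1=\dots=w_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $N\subset M_\fp(V)$ be a submodule and put $V'=N\cap V$. Then $M_\fp(V')\subset N$, and $N/M_\fp(V')$ is a submodule of $M_\fp(V/V')$ that has zero intersection with $V/V'$. It is zero by Lemmas \ref{lem:all} and \ref{lem:top}. Uniqueness follows from $M_\fp(V')\cap V=V'$.
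\end{proof}

\begin{remark}
Levi factors between $\fm$ and $\fl$, as in the closing remark of \cite{CF}, are covered as well. Suppose $\fl=Y_-\oplus\fm'\oplus Y_+$, where $\fm'\supset\fm$ is a subalgebra and $Y_\pm\subset Z_-\oplus Z_+$ are abelian subalgebras, normalized by $\fm'$ and paired nondegenerately by the bracket. Let $W$ be an irreducible $\fm'$-module of nonzero level, with $Y_+W=0$. The calculation \eqref{fock}, with $Y_\pm$ in place of $Z_\pm$, shows that the induced $\fl$-module $U(Y_-)\otimes W$ is irreducible. By Theorem~\ref{B} and induction in stages, the $\hg$-module induced from $W$ along $\fm'\oplus Y_+\oplus\fn_+$ is irreducible.
\end{remark}

\end{document}
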